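\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\vf}{\varphi}
\newcommand{\A}{\mathcal A}
\newcommand{\gdim}{\mathrm{G\text{-}dim}}
\newcommand{\slope}{\mathrm{sl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rhom}{\mathbf R\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\HH}{\mathrm H}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\thick}{\mathrm{thick}}

\begin{document}

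\title[G-dimension over local endomorphisms]{G-dimension over local endomorphisms.
Sharp tests for the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar and Sather-Wagstaff proved that a local ring $(R,\m)$ is Gorenstein if a nonzero
finitely generated module of finite projective dimension has finite G-dimension over a
contracting endomorphism $\vf$. We remove each of the two hypotheses in turn. Any nonzero
finitely generated module will do when $\vf(\m)\subseteq\m^q$ and $q$ exceeds the
asymptotic slope of the resolution of the residue field over the tangent cone. This bound
is sharp for every $q$. For endomorphisms that need not be contracting, the criterion
holds whenever the completed direct limit of $\vf$ is Gorenstein. If $R$ is complete and
$\vf$ is bijective on the residue field, we determine exactly when a power of $\vf$ has
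finite G-dimension.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to find out which modules and which endomorphisms detect the
Gorenstein property through G-dimension. Let $(R,\m,k)$ be a local ring. A local
endomorphism $\vf\colon R\to R$ is \emph{contracting} if $\vf^j(\m)\subseteq\m^2$ for some
$j\geq1$; the Frobenius map is an example. For such a $\vf$, Iyengar and
Sather-Wagstaff \cite[(6.6)]{ISW} proved that the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $R$ is Gorenstein.
\item $\gdim(\vf^n)$ is finite for some $n\geq1$.
\item $\gdim_{\vf^n}(P)$ is finite for some $n\geq 1$ and some nonzero perfect complex $P$.
\end{enumerate}
Takahashi and Yoshino \cite{TY} obtained the equivalence of (i) and (ii) for finite
Frobenius maps. Further criteria are due to Rahmati \cite{Ra}, Nasseh and Sather-Wagstaff
\cite{NS1}, Falahola and Marley \cite{FM}, and Dirnfeld \cite{Di}. All of them concern
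contracting endomorphisms.

We first address the hypothesis on $P$. In the corresponding test for regularity it is
superfluous, by a theorem of Avramov, Hochster, Iyengar, and Yao \cite[(1.1)]{AHIY}. For
G-dimension the answer depends on a numerical invariant. Let $t_i(R)$ be the largest
internal degree in $\tor_i^{\gr R}(k,k)$, where $\gr R$ is the associated graded ring, and
set $\slope(R)=\liminf_i t_i(R)/i$. Write $\vf_*M$ for the module $M$ with $R$ acting
through $\vf$. The following result is contained in Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Theorem A.}
\textit{Let $\vf$ be a local endomorphism of $R$ with $\vf(\m)\subseteq\m^q$ for some
integer $q>\slope(R)$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $R$ is Gorenstein.
\item $\gdim_\vf(M)$ is finite for some nonzero finitely generated $R$-module $M$.
\item $\ext^i_R(\vf_*M,R)=0$ for $i\gg0$, for some $R$-module $M$ with $M\neq\m M$.
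\end{enumerate}}
\medskip

One can take $q=2$ when $\gr R$ is Koszul. More generally, one can take $q=d$ when the
defining ideal of $\gr R$ has a Gr\"obner basis in degrees at most $d$, where $d\geq2$.

The closest earlier results are those of Avramov, Iyengar, and Miller
\cite[(6.2.2)]{AIM} and their reformulation in \cite[(4.3)]{AHIY}. They yield the same
conclusion when $q$ is at least the homotopical Loewy length of the Koszul complex of $R$.
For $k[x_1,\dots,x_e]/(x_1^2,\dots,x_e^2)$ that number exceeds $e$, by
\cite[\S11]{ABIM}, whereas the slope is $1$. For the $n$th power of the Frobenius map in
characteristic $p$, Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz \cite[(2.1)]{BILMP}
have the bound $p^n>\operatorname{codepth}R$, which is special to that map.

One would like Theorem A to hold for all contracting endomorphisms. It does not, and its
bound cannot be lowered for any $q$. This is Theorem~\ref{thm:sharp}.

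\medskip
\noindent\textbf{Theorem B.}
\textit{For each field $k$ and each integer $q\geq1$ there exist a non-Gorenstein artinian
local $k$-algebra $R$ with $\slope(R)=q$, an endomorphism $\vf$ with
$\vf(\m)\subseteq\m^q$ and $\vf^2(\m)=0$, and a nonzero finitely generated module $M$ such
that $M$ and $\vf_*M$ are both totally reflexive.}
\medskip

Next we drop the hypothesis that $\vf$ is contracting. The completion $A$ of the direct
limit of $R\xrightarrow{\vf}R\xrightarrow{\vf}\cdots$ is a noetherian local ring, which we
call the \emph{stable ring} of $\vf$. It is a field precisely when $\vf$ is contracting.
Thus the next result, from Theorem~\ref{thm:stable} and Corollary~\ref{cor:stable},
contains the theorem of Iyengar and Sather-Wagstaff.

\medskip
\noindent\textbf{Theorem C.}
\textit{Let $\vf$ be any local endomorphism of $R$. If {\rm(iii)} holds, then the canonical
map $R\to A$ has finite G-dimension. Conditions {\rm(i)--(iii)} are equivalent whenever $A$
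is Gorenstein, in particular when $\vf^j(\m)\subseteq xR+\m^2$ for some $x\in\m$ and
$j\geq1$.}
\medskip

This applies to lifts of Frobenius in mixed characteristic, where there are no contracting
endomorphisms \cite[(5.9)]{AHIY}.

The converse of the first assertion of Theorem C fails; see Example~\ref{ex:converse}. An
exact criterion is available when $R$ is complete and $\vf$ induces an automorphism of
$k$. In that case $A$ is identified with the subring $\bigcap_n\vf^n(R)$, and
Theorem~\ref{thm:descent} gives the following.

\medskip
\noindent\textbf{Theorem D.}
\textit{Assume that $R$ is complete, with dualizing complex $D$, and that $\vf$ induces an
automorphism of $k$. Conditions {\rm(ii)} and {\rm(iii)} hold if and only if
$D\simeq R\lotimes_AX$ for some complex of $A$-modules $X$.}
\medskip

If in addition $R$ is a domain that is Gorenstein on the punctured spectrum, it follows
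that ``contracting'' can be weakened to ``not an automorphism''; see
Corollary~\ref{cor:isolated}. Finally, in the setting of Theorem D, both hypotheses can be
relaxed at once. When $A$ is a complete intersection, every nonzero finitely generated
module serves as a test for all high powers of $\vf$ (Theorem~\ref{thm:ci}). This fails
when $A$ is only Gorenstein (Example~\ref{ex:not-ci}).

We do not know whether, for every contracting $\vf$, the vanishing of
$\ext^{>0}_R(\vf_*R,R)$ alone forces $R$ to be Gorenstein. In Question~\ref{q:ext} we show
that a positive answer would settle a commutative form of a conjecture of Tachikawa.

\section{Background}

Local rings are commutative and noetherian, and ``finite'' means finitely generated.
Complexes are graded homologically. A complex $X$ is \emph{nonzero} if $\HH(X)\neq0$, and
\emph{homologically finite} if $\bigoplus_i\HH_i(X)$ is finite. It is \emph{perfect} if it
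is isomorphic in the derived category to a bounded complex of finite free modules. We
write $\thick(X)$ for the thick subcategory generated by $X$. It contains $P\lotimes X$
for each perfect complex $P$.

Throughout, $f\colon(R,\m,k)\to(S,\n,l)$ is a local homomorphism. We write $f_*$ for
restriction of scalars and $f^*$ for $S\lotimes_R-$.

\begin{para}\label{para:gdim}
Let $M$ be a nonzero homologically finite complex over $S$. The invariant $\gdim_f(M)$ is
defined in \cite[(3.3)]{ISW}, and $\gdim(f)=\gdim_f(S)$. We use the following facts about
its finiteness.
\begin{enumerate}[\quad(1)]
\item It is unaffected by completing $R$, $S$, and $M$; see \cite[(3.4.1)]{ISW}.
\item If $P$ is a nonzero perfect complex over $S$, then $\gdim_f(P)$ is finite if and only
if $\gdim(f)$ is finite; see \cite[(5.1)]{ISW}.
\item If $R$ is Gorenstein, then $\gdim_f(M)$ is finite. If $S$ is Gorenstein and
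$\gdim(f)$ is finite, then $R$ is Gorenstein; see \cite[(6.1), (6.2)]{ISW}.
\end{enumerate}
\end{para}

\begin{para}\label{para:aus}
Assume that $R$ is complete, and let $D$ be a dualizing complex. The \emph{Auslander
category} $\A(R)$ consists of the homologically bounded complexes $X$ for which
$D\lotimes_RX$ is homologically bounded and the natural morphism
\[
\gamma_X\colon X\to\rhom_R(D,D\lotimes_RX)
\]
is an isomorphism. It is a thick subcategory. By \cite[(3.6)]{ISW}, for $M$ as in
\ref{para:gdim}, the number $\gdim_f(M)$ is finite if and only if $f_*M$ is in $\A(R)$. In
particular, by \cite[(4.20)]{AB}, the ring $R$ is Gorenstein if $k$ is in $\A(R)$.
\end{para}

\begin{lem}\label{lem:fixed}
Let $R$ be complete, with dualizing complex $D$. A local endomorphism $\vf$ has finite
G-dimension if and only if $\vf^*D\simeq D$.
\end{lem}

\begin{proof}
If $\gdim(\vf)$ is finite, then $\vf$ is quasi-Gorenstein \cite[(6.5)]{ISW}, so $\vf^*D$ is
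a dualizing complex \cite[(7.8)]{AF}. It is therefore a shift of $D$. The shift is zero
because $\vf^*$ preserves the lowest degree of nonzero homology of $D$.

Conversely, suppose $\vf^*D\simeq D$. Then $D\lotimes_R\vf_*R$ is homologically bounded.
Adjunction identifies $\gamma_{\vf_*R}$ with the homothety
$R\to\rhom_R(\vf^*D,\vf^*D)$, which is an isomorphism. Now apply \ref{para:aus}.
\end{proof}

\begin{para}\label{para:serre}
Let $K^S$ be the Koszul complex on a minimal generating set of $\n$, and set $\n^a=S$ for
$a\leq0$. By a result of Serre, see \cite[(4.1.6)]{Av}, the subcomplex $J^N(S)$ of $K^S$
with components $\n^{N-i}K^S_i$ is acyclic for all $N\gg0$.

Fix such an $N$, and let $L$ be a free resolution of a homologically bounded complex $M$.
As in \cite[(4.1)]{AHIY}, the complex $W=(K^S/J^N(S))\otimes_SL$ satisfies
\[
W\simeq K^S\otimes_SM,\qquad \n^NW=0,\qquad \n\,\HH(W)=0.
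\]
It is nonzero if $M$ is nonzero and homologically finite, or if $M$ is a module with
$M\neq\n M$.
\end{para}

\section{Testing with arbitrary modules}

In this section we prove Theorems A and B. The positive results hold for local
homomorphisms between different rings.

\begin{para}\label{para:slope}
Set $t_i(S)=\max\{j\mid\tor_i^{\gr S}(l,l)_j\neq0\}$, with $t_i(S)=0$ if that module
vanishes. The \emph{asymptotic slope} of $S$ is
\[
\slope(S)=\liminf_{i\to\infty}\frac{t_i(S)}{i}.
\]
It does not change under completion. Suppose the defining ideal of $\gr S$ has a Gr\"obner
basis in degrees at most $d$, where $d\geq2$. Then $t_i(S)\leq1+(d-1)(i-1)$ for $i\geq1$,
by Backelin \cite{Ba} and Eisenbud, Reeves, and Totaro \cite{ERT}. Hence
$\slope(S)\leq d-1$, and in particular the slope is always finite. If $\gr S$ is Koszul,
then $\slope(S)\leq1$.
\end{para}

The following lifting of a graded resolution is standard. We include the argument because
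we need exactness at each step of the filtration.

\begin{lem}\label{lem:filtered}
There is a resolution $F$ of $l$ by finite free $S$-modules, with $F_0=S$, and there are
filtrations $\Fil^jF_i$ with $\Fil^0F_i=F_i$, such that
\begin{enumerate}[\quad\rm(1)]
\item $\n\,\Fil^jF_i\subseteq\Fil^{j+1}F_i$ and $\Fil^jF_i\subseteq\n^{j-t_i(S)}F_i$;
\item for each $j\geq1$, the modules $\Fil^jF_i$ form an acyclic subcomplex of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $F_0=S$ the $\n$-adic filtration, and give $L_1=\n$ the induced one. Suppose that
$L_i$ has an $\n$-stable filtration and that $\gr L_i$ is the $i$th syzygy in the minimal
graded resolution of $l$ over $\gr S$.

Lift minimal homogeneous generators of $\gr L_i$, of degrees $w_a\leq t_i(S)$, to $L_i$.
They define a map $\partial\colon F_i=\bigoplus_aSe_a\to L_i$. Set
$\Fil^jF_i=\bigoplus_a\n^{j-w_a}e_a$, so that (1) holds. Since $\gr\partial$ is onto,
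\[
\Fil^jL_i=\partial(\Fil^jF_i)+\Fil^{j'}L_i\qquad\text{for all }j'\geq j.
\]
By stability, $\Fil^{j'}L_i\subseteq\n\,\Fil^jL_i$ for $j'\gg0$. Nakayama's lemma then
gives $\Fil^jL_i=\partial(\Fil^jF_i)$.

The induced filtration on $L_{i+1}=\ker\partial$ is stable by the Artin--Rees lemma, and
the sequences
\[
0\to\Fil^jL_{i+1}\to\Fil^jF_i\to\Fil^jL_i\to0
\]
are exact. Thus $\gr L_{i+1}$ is the next syzygy, and the construction continues. These
sequences give (2), as $\Fil^jL_1=\Fil^jF_0$ for $j\geq1$.
\end{proof}

The results of \cite{AIM,AHIY} quoted in the introduction split $k$ off
$f_*(K^S\otimes_SM)$. We obtain a smaller bound by tensoring further with a long initial
segment of $F$.

\begin{thm}\label{thm:summand}
Assume $f(\m)\subseteq\n^q$ for an integer $q>\slope(S)$. There is a perfect complex $Q$
over $S$ with the following property. For every homologically bounded complex $M$ over $S$
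with $K^S\otimes_SM$ nonzero, a shift of $k$ is a direct summand of $f_*(Q\lotimes_SM)$ in
the derived category of $R$. In particular, $k$ is in $\thick(f_*M)$.
\end{thm}

\begin{proof}
Fix $N$ as in \ref{para:serre} and $F$ as in Lemma~\ref{lem:filtered}. Since $q>\slope(S)$,
there is an integer $s\geq1$ with $qs-t_s(S)\geq N$. Let $F_{<s}$ be the subcomplex of $F$
in degrees less than $s$, and set $Q=F_{<s}\otimes_SK^S$.

Let $G$ be the minimal free resolution of $k$ over $R$, with $G_0=R$. We construct a chain
map $\alpha\colon G\to f_*F$ with $\alpha_0=f$ and
\[
\alpha(G_i)\subseteq\Fil^{qi}F_i\qquad\text{for all }i.
\]
Suppose $\alpha$ is defined in degrees below $i\geq1$, and let $g$ be a basis element of
$G_i$. As $\partial g$ lies in $\m G_{i-1}$, the cycle $\alpha(\partial g)$ lies in
\[
\n^q\,\Fil^{q(i-1)}F_{i-1}\subseteq\Fil^{qi}F_{i-1}.
\]
By Lemma~\ref{lem:filtered}(2) it is the boundary of an element of $\Fil^{qi}F_i$, which we
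take to be $\alpha(g)$. The choice of $s$ now gives
\begin{equation}\label{eq:deep}
\alpha(G_s)\subseteq\n^NF_s.
\end{equation}

Let $W\simeq K^S\otimes_SM$ be as in \ref{para:serre}. After shifting $M$ and passing to a
soft truncation of $W$, we may assume that $W_i=0$ for $i<0$ and $\HH_0(W)\neq0$. We still
have $\n^NW=0$, and $F_{<s}\otimes_SW\simeq Q\lotimes_SM$. As $\HH_0(W)$ is a vector space
over $l$, we can choose $w\in W_0$ and a $k$-linear map $\lambda\colon\HH_0(W)\to k$ with
$\lambda([w])=1$.

Define an $R$-linear map $\beta\colon G\to f_*(F_{<s}\otimes_SW)$ by
\[
\beta(g)=\begin{cases}\alpha(g)\otimes w&\text{if }|g|<s,\\ 0&\text{if }|g|\geq s.\end{cases}
\]
It is a chain map. Indeed, $w$ is a cycle, and for $g\in G_s$ one has
$\beta(\partial g)=\partial\alpha(g)\otimes w=0$ by \eqref{eq:deep}, because $\n^Nw=0$.

The composition
\[
F_0\otimes_SW_0=W_0\to\HH_0(W)\xrightarrow{\lambda}k
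\]
vanishes on boundaries, since $\partial F_1\subseteq\n$. It therefore defines a chain map
$\rho\colon f_*(F_{<s}\otimes_SW)\to k$. The map $\rho\beta$ is the augmentation $G\to k$,
so $\beta$ is a split monomorphism in the derived category.
\end{proof}

\begin{thm}\label{thm:main}
Assume $f(\m)\subseteq\n^q$ for an integer $q>\slope(S)$. The following conditions are
equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $R$ is Gorenstein.
\item $\gdim_f(M)$ is finite for some nonzero homologically finite complex $M$ over $S$.
\item $\ext_R^i(f_*M,R)=0$ for $i\gg0$, for some homologically bounded complex $M$ over $S$
with $K^S\otimes_SM$ nonzero.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is Gorenstein, then (b) and (c) hold with $M=S$, by \ref{para:gdim}(3) and because
$R$ has finite injective dimension.

``(b)$\implies$(a)''. By \ref{para:gdim}(1) and \ref{para:slope}, we may assume that $R$
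and $S$ are complete. Then $f_*M$ is in the thick subcategory $\A(R)$, and so is $k$, by
Theorem~\ref{thm:summand}. Hence $R$ is Gorenstein by \ref{para:aus}.

``(c)$\implies$(a)''. The complexes $X$ with $\ext^i_R(X,R)=0$ for $i\gg0$ form a thick
subcategory. It contains $f_*M$, hence also $k$. So $R$ has finite injective dimension.
\end{proof}

All our examples come from one construction. Idealizations are used to similar effect in
\cite[(5.3)]{ISW}.

\begin{para}\label{para:tensor}
Let $k$ be a field, and let $T$ and $E$ be artinian local $k$-algebras with residue field
$k$. Assume $E$ is Gorenstein. Set $\omega=\Hom_k(T,k)$ and $R=E\otimes_kT$, and identify
$T$ with $1\otimes T$. The dualizing module of $R$ is $R\otimes_T\omega$, so $R$ is
Gorenstein if and only if $T$ is.

The ring $R$ is free over $T$, and $\Hom_T(R,T)\cong R$ as $R$-modules. Adjunction
therefore gives
\begin{equation}\label{eq:dual}
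\rhom_R(M,R)\simeq\rhom_T(M,T)
\end{equation}
for every $R$-module $M$. Applying this to $M$ and to its dual shows that \emph{a finite
$R$-module that is free over $T$ is totally reflexive over $R$}.

The idealization $B=T\ltimes\omega$ is Gorenstein. We write $\eta\colon T\to B$ for the
inclusion and $\pi\colon B\to T$ for the projection.
\end{para}

\begin{thm}\label{thm:sharp}
For each field $k$ and each integer $q\geq1$ there exist a standard graded artinian
$k$-algebra $R$, an endomorphism $\vf$, and a nonzero finite $R$-module $M$ such that
\begin{enumerate}[\quad\rm(1)]
\item $R$ is not Gorenstein and $\slope(R)=q$;
\item $\vf(\m)\subseteq\m^q$ and $\vf^2(\m)=0$;
\item $M$ and $\vf_*M$ are totally reflexive; in particular, $\gdim_\vf(M)$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T=k[x,y]/(x,y)^2$, which is not Gorenstein. With $a=\eta(x)$ and $b=\eta(y)$, one has
\[
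B=k[a,b,z_1,z_2]/\big((a,b)^2,\ (z_1,z_2)^2,\ az_2,\ bz_1,\ az_1-bz_2\big).
\]
Set
\[
E=B[u,v]/(u^q-a,\ v^q-b)\qquad\text{and}\qquad T'=E/(z_1,z_2)=k[u,v]/(u^q,v^q)^2.
\]
The local ring $E$ is free over $B$, with Gorenstein closed fibre $C=k[u,v]/(u^q,v^q)$.
Hence $E$ is Gorenstein. It is standard graded, with $u,v,z_1,z_2$ in degree $1$ and $a,b$
in degree $q$. Thus $R=E\otimes_kT$ is standard graded and is not Gorenstein.

Let $\vf$ be the $k$-algebra endomorphism of $R$ given by
\[
x\mapsto u^q,\qquad y\mapsto v^q,\qquad u,v,z_1,z_2\mapsto0.
\]
It is well defined because $(u^q,v^q)^2=0$ in $E$, and it satisfies (2).

Set $M=T'\otimes_kT$. This module is free over $T$. On $\vf_*M$ the ring $T$ acts through
the map $T\to T'$ sending $x,y$ to $u^q,v^q$, and $T'$ is free along this map. So $\vf_*M$
is also free over $T$, and (3) follows from \ref{para:tensor} and \ref{para:aus}.

It remains to compute the slope. The displayed quadrics are a Gr\"obner basis for the ideal
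defining $B$, with $az_1$ as the leading term of the binomial. Indeed, their leading terms
leave six standard monomials, and $\dim_kB=6$. Hence $B$ is Koszul when its four variables
have degree $1$. Its relations are bihomogeneous in $(a,b)$ and $(z_1,z_2)$. So, when $a,b$
are given degree $q$, the $j$th module in the minimal resolution of $k$ over $B$ is
generated in degrees at most $qj$.

Tensoring this resolution with $E$ gives a resolution of $C$ over $E$. Thus $\tor_j^E(C,k)$
is concentrated in degrees at most $qj$. The resolution of $k$ over $k[u]/(u^q)$, with maps
$u$ and $u^{q-1}$, shows that $t_i(C)\leq qi$. The spectral sequence
\[
\tor_i^C\big(k,\tor^E_j(C,k)\big)\implies\tor^E_{i+j}(k,k)
\]
now gives $t_i(E)\leq qi$. Since $t_i(T)=i$, the K\"unneth formula yields $t_i(R)\leq qi$,
so $\slope(R)\leq q$. A strict inequality would contradict Theorem~\ref{thm:main}.
\end{proof}

The module $M$ above is not free, which leaves the following case undecided.

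\begin{question}\label{q:ext}
If $\vf$ is contracting and $\ext_R^i(\vf_*R,R)=0$ for all $i>0$, must $R$ be Gorenstein?

Let $T$ be any algebra as in \ref{para:tensor}, and set $R=B\otimes_kT$. Let $\vf$ be the
composition
\[
R\to k\otimes_kT\xrightarrow{\eta}B\otimes1\subseteq R,
\]
so that $\vf^2(\m)=0$. As a $T$-module, $\vf_*R$ is a direct sum of copies of
$T\oplus\omega$. By \eqref{eq:dual}, the hypothesis says precisely that
$\ext^i_T(\omega,T)=0$ for all $i>0$. A positive answer would thus prove, for all such
algebras $T$, the commutative version of Tachikawa's conjecture studied in \cite{ABS}.
\end{question}

\section{The stable ring of an endomorphism}

In this section $\vf$ is an arbitrary local endomorphism of $(R,\m,k)$. The construction
below is modeled on the perfection of a ring of prime characteristic.

\begin{para}\label{para:stable}
Let $R_\infty$ be the direct limit of $R\xrightarrow{\vf}R\xrightarrow{\vf}\cdots$. It has
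a unique maximal ideal $\m_\infty$, and $R_\infty/\m_\infty^N=\varinjlim R/\m^N$ for each
$N$.

Suppose that $\vf^j(\m)\subseteq(x_1,\dots,x_r)+\m^2$ for some $j\geq0$ and some
$x_1,\dots,x_r\in\m$. Any finite subset of $\m_\infty/\m_\infty^2$ then lies in the span of
the images of $x_1,\dots,x_r$ from a sufficiently late term of the system. Therefore
$\m_\infty/\m_\infty^2$ has dimension at most $r$. In particular, its dimension is at most
$\edim R$. By \cite[Ch.~0, (7.2.7), (7.2.8)]{EGA}, the ring
\[
A=\varprojlim_NR_\infty/\m_\infty^N
\]
is a complete noetherian local ring, and its maximal ideal $\n$ satisfies
$A/\n^N=R_\infty/\m_\infty^N$.

We call $A$ the \emph{stable ring} of $\vf$. We write $\kappa\colon R\to A$ for the map
from the initial term of the system. The ring $A$ does not change when $R$ is completed or
$\vf$ is replaced by a power. It is a field if and only if $\vf$ is contracting.
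\end{para}

The map $R_\infty\to A$ need not be flat. The next result is our substitute for flatness.

\begin{prop}\label{prop:koszul}
There is a direct system $K^R\to\vf_*K^R\to\vf^2_*K^R\to\cdots$ of complexes of $R$-modules
whose limit is isomorphic to $\kappa_*K^A$ in the derived category of $R$.
\end{prop}

\begin{proof}
Write $K^R=\bigwedge V$, where $V$ is free and $\delta\colon V\to\m$ induces an isomorphism
$V/\m V\cong\m/\m^2$. Choose a $\vf$-semilinear map $\psi\colon V\to V$ with
$\delta\psi=\vf\delta$. Then $\bigwedge\psi$ is a $\vf$-semilinear chain map, and it
preserves each subcomplex $J^N(R)$ of \ref{para:serre}. It defines the direct system.

Set $V_\infty=\varinjlim(V,\psi)$. This $R_\infty$-module is a direct limit of free
modules, so it is flat. The limit of the system of complexes is the Koszul complex
$K_\infty$ of the induced map $\delta_\infty\colon V_\infty\to R_\infty$. Moreover,
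$\delta_\infty$ induces an isomorphism $V_\infty/\m_\infty V_\infty\cong\n/\n^2$.

Choose $N>\edim R$ such that $J^N(R)$ and $J^N(A)$ are both acyclic. The complex
$J_\infty=\varinjlim J^N(R)$ is acyclic, and
\[
(K_\infty/J_\infty)_i=\Big({\bigwedge}^i\,V_\infty/\m_\infty^NV_\infty\Big)
\otimes_{A/\n^N}A/\n^{N-i}.
\]
The module $V_\infty/\m_\infty^NV_\infty$ is flat over the artinian local ring $A/\n^N$,
hence free. The map $\delta_\infty$ sends a basis of it to the residue classes of a minimal
generating set of $\n$. Consequently $K_\infty/J_\infty\cong K^A/J^N(A)$, and
\[
K_\infty\simeq K_\infty/J_\infty\cong K^A/J^N(A)\simeq K^A.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:stable}
If $\gdim_{\vf^n}(P)$ is finite for some $n\geq1$ and some nonzero perfect complex $P$,
then $\gdim(\kappa)$ is finite.
\end{thm}

\begin{proof}
By \ref{para:gdim} and \ref{para:stable}, we may assume that $R$ is complete and that
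$\gdim(\vf)$ is finite. Let $D$ be a dualizing complex and $G$ its minimal free resolution.
Lemma~\ref{lem:fixed} gives $(\vf^j)^*D\simeq D$ for all $j\geq0$. By the same lemma and
\ref{para:aus}, each $\vf^j_*R$ is in $\A(R)$, and hence so is $Z_j=\vf^j_*K^R$. Let $Z$ be
the direct limit of the $Z_j$ from Proposition~\ref{prop:koszul}.

As complexes of abelian groups,
\[
G\otimes_RZ_j\simeq(\vf^j)^*D\otimes_RK^R\simeq D\otimes_RK^R.
\]
The homology of $G\otimes_RZ_j$ is therefore confined to an interval $[c,d]$ that does not
depend on $j$. It follows that $G\otimes_RZ$ is homologically bounded.

Let $\tau$ denote soft truncation above degree $d$. The complex $G$ is bounded below and
consists of finite free modules. Thus each component of $\Hom_R(G,\tau(-))$ is a finite sum
of functors that commute with direct limits. Hence $\gamma_Z$ is represented by the direct
limit of the quasi-isomorphisms
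\[
Z_j\to\Hom_R\big(G,\tau(G\otimes_RZ_j)\big),
\]
and so it is an isomorphism.

We have shown that $\kappa_*K^A\simeq Z$ is in $\A(R)$. Thus $\gdim_\kappa(K^A)$ is finite,
and so is $\gdim(\kappa)$, by \ref{para:gdim}(2).
\end{proof}

\begin{cor}\label{cor:stable}
If $A$ is Gorenstein, then the following conditions are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $R$ is Gorenstein.
\item $\gdim(\vf^n)$ is finite for some $n\geq1$.
\item $\gdim_{\vf^n}(P)$ is finite for some $n\geq1$ and some nonzero perfect complex $P$.
\end{enumerate}
The ring $A$ is Gorenstein if $\vf^j(\m)\subseteq xR+\m^2$ for some $x\in\m$ and $j\geq1$.
\end{cor}

\begin{proof}
The equivalence follows from Theorem~\ref{thm:stable} and \ref{para:gdim}. Under the last
hypothesis, \ref{para:stable} gives $\edim A\leq1$. So $A$ is a principal ideal ring, and
hence Gorenstein.
\end{proof}

Suppose that $k$ has characteristic $p$ and that $\vf(r)\equiv r^p\pmod{pR}$ for all
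$r\in R$. Then $\vf(\m)\subseteq pR+\m^2$, so the corollary applies. Two elements cannot be
allowed in place of $x$, as the identity map of $k[x,y]/(x,y)^2$ shows.

\section{Descent of the dualizing complex}

Throughout this section $R$ is complete, $D$ is a dualizing complex, and the local
endomorphism $\vf$ induces an automorphism of $k$. We keep the notation of
\ref{para:stable}. The first result is a form of Fitting's lemma.

\begin{lem}\label{lem:fitting}
There are a local homomorphism $\iota\colon A\to R$ and an automorphism $\sigma$ of $A$
with $\kappa\iota=\mathrm{id}_A$ and $\vf\iota=\iota\sigma$. For each $N\geq1$ there is an
integer $\nu(N)$ such that
\[
\vf^n(r)\equiv\iota\sigma^n\kappa(r)\pmod{\m^N}
\qquad\text{for all }r\in R\text{ and }n\geq\nu(N).
\]
In particular, $\iota(A)=\bigcap_n\vf^n(R)$.
\end{lem}

\begin{proof}
Set $R_N=R/\m^N$. The kernel of $\vf^n$ on $R_N$ is independent of $n$ for $n\geq\nu(N)$,
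say; call it $I_N$. Then $\vf$ induces an injective endomorphism of $R_N/I_N$. Restriction
along this endomorphism preserves length, because it is bijective on the residue field.
Hence it is an automorphism.

It follows that $R_N=\vf^n(R_N)\oplus I_N$ for $n\geq\nu(N)$. Thus the subring
$A_N=\vf^n(R_N)$ does not depend on such $n$, and $\vf$ restricts to an automorphism of it.
Therefore $\kappa$ maps $A_N$ isomorphically onto $\varinjlim(R_N,\vf)=A/\n^N$, and it
kills $I_N$.

The projection $R_{N+1}\to R_N$ maps $A_{N+1}$ onto $A_N$. Passing to inverse limits gives
$\iota$ and $\sigma$. The congruence can be checked separately on $A_N$ and on $I_N$, where
it is clear.

Finally, $\iota(A)=\vf^n(\iota(A))$ for each $n$. Conversely, an element of
$\bigcap_n\vf^n(R)$ lies in $A_N$ modulo $\m^N$ for every $N$, so it lies in $\iota(A)$.
\end{proof}

The next argument is in the spirit of Dwork's trick for modules with a Frobenius structure;
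see \cite{Ka}.

\begin{prop}\label{prop:dwork}
If $Y$ is a homologically finite complex over $R$ with $\vf^*Y\simeq Y$, then
$Y\simeq\iota^*X$ for some complex $X$ over $A$.
\end{prop}

\begin{proof}
Let $G$ be the minimal free resolution of $Y$. Its base change along $\vf$ is again
minimal, so it is isomorphic to $G$ as a complex. Thus there is a $\vf$-semilinear chain
map $\theta\colon G\to G$ that takes every basis of $G_i$ to a basis of $G_i$.

Keep the notation of the preceding proof, and let $e_1,\dots,e_b$ be a basis of $G_i$. For
$n\geq\nu(N)$, the set $\theta^n(G_i/\m^NG_i)$ is the $A_N$-span of
$\theta^n(e_1),\dots,\theta^n(e_b)$. These elements form an $R_N$-basis of $G_i/\m^NG_i$,
so their span is $A_N$-free of rank $b$. The spans decrease with $n$ and have the same
finite length, so they coincide. They define a subcomplex $X^{(N)}$ of $G/\m^NG$ over
$A_N$, and the maps $X^{(N+1)}\to X^{(N)}$ are onto.

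Set $X=\varprojlim X^{(N)}\subseteq G$. Choose $h_1,\dots,h_b\in X_i$ lifting a basis of
$X^{(1)}_i=G_i/\m G_i$. By Nakayama's lemma, they form an $R$-basis of $G_i$, and they give
an $A_N$-basis of $X^{(N)}_i$ for every $N$. Hence they form an $A$-basis of $X_i$, and
$R\otimes_AX\cong G$.
\end{proof}

Recall that a homologically finite complex $X$ over $A$ is \emph{semidualizing} if the
homothety $A\to\rhom_A(X,X)$ is an isomorphism. Nasseh and Sather-Wagstaff
\cite[Theorem A]{NS2} proved that a local ring has only finitely many semidualizing
complexes, up to shift and isomorphism.

\begin{thm}\label{thm:descent}
The following conditions are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $D\simeq\iota^*X$ for some complex $X$ over $A$.
\item $\gdim(\vf^n)$ is finite for some $n\geq1$.
\item $\gdim_{\vf^n}(P)$ is finite for some $n\geq1$ and some nonzero perfect complex $P$.
\end{enumerate}
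When they hold, $X$ is semidualizing, and $\gdim(\vf^n)$ is finite exactly for those $n$
with $(\sigma^n)^*X\simeq X$.
\end{thm}

\begin{proof}
Conditions (b) and (c) are equivalent by \ref{para:gdim}(2).

``(b)$\implies$(a)''. Replacing $\vf$ by $\vf^n$ does not change $\iota$. So we may apply
Lemma~\ref{lem:fixed} and Proposition~\ref{prop:dwork} to $\vf^n$.

``(a)$\implies$(b)''. Since $\kappa\iota=\mathrm{id}_A$, one has $X\simeq\kappa^*D$. Thus
each $\HH_i(X)$ is finite. Also, $A$ is a direct summand of $\iota_*R$, so $X$ is a direct
summand of $\iota_*D$ and is homologically bounded.

The natural morphism $U\to\rhom_A(X,X\lotimes_AU)$ is an isomorphism for $U=\iota_*R$,
because adjunction identifies it with the homothety of $D$. It is then an isomorphism for
the direct summand $U=A$. So $X$ is semidualizing.

The complexes $(\sigma^j)^*X$ are all semidualizing, with homology in the same degrees. By
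the finiteness theorem just recalled, two of them are isomorphic. As $\sigma$ is
invertible, $(\sigma^n)^*X\simeq X$ for some $n\geq1$.

For every $n$ one has $(\vf^n)^*D\simeq\iota^*(\sigma^n)^*X$. Applying $\kappa^*$ shows
that this complex is isomorphic to $D$ if and only if $(\sigma^n)^*X\simeq X$. Now
Lemma~\ref{lem:fixed} gives (b), and also the last assertion.
\end{proof}

\begin{cor}\label{cor:isolated}
Assume that $R$ is a domain, that $R_\p$ is Gorenstein for all primes $\p\neq\m$, and that
$\vf$ is not an automorphism. Then the conditions of Theorem~\ref{thm:descent} hold if and
only if $R$ is Gorenstein.
\end{cor}

\begin{proof}
If $R$ is Gorenstein, they hold by \ref{para:gdim}(3). Conversely, suppose they hold. We
may take $X$ to be a minimal complex of finite free $A$-modules.

If $\iota(\n)R$ were $\m$-primary, then $R$ would be finite over $A$, so $\dim A=\dim R$.
The surjection $\kappa$ from the domain $R$ would then be bijective. This would make
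$\vf=\iota\sigma\kappa$ an automorphism, contrary to assumption.

Hence $\iota(\n)\subseteq\p$ for some prime $\p\neq\m$. Then $R_\p\otimes_AX$ is a minimal
free resolution of $D_\p$, which is a shift of $R_\p$. So $X$ has total rank one, and $D$
is a shift of $R$.
\end{proof}

\begin{thm}\label{thm:ci}
Assume that $A$ is a complete intersection. There is an integer $n_0$ with the following
property. If $\gdim_{\vf^n}(M)$ is finite for some $n\geq n_0$ and some nonzero
homologically finite complex $M$, then $R$ is Gorenstein.
\end{thm}

\begin{proof}
Choose $N$ for $R$ as in \ref{para:serre}, and set $n_0=\nu(N)$. Given $n$ and $M$, let
$W\simeq K^R\otimes_RM$ be as in \ref{para:serre}. Then $\vf^n_*W$ is in $\A(R)$. Since
$\m^NW=0$, Lemma~\ref{lem:fitting} gives
\[
\vf^n_*W=\kappa_*W',\qquad\text{where }W'=(\iota\sigma^n)_*W.
\]

The homology of $W'$ is nonzero and has finite length over $A$. Dwyer, Greenlees, and
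Iyengar \cite[(9.4)]{DGI} proved that, over a complete intersection, the thick subcategory
generated by a nonzero homologically finite complex contains a nonzero perfect complex.
Let $P$ be such a complex in $\thick(W')$. Then $\kappa_*P$ is in $\A(R)$, so
$\gdim(\kappa)$ is finite by \ref{para:gdim}(2). As $A$ is Gorenstein, so is $R$, by
\ref{para:gdim}(3).
\end{proof}

We close with three endomorphisms of a single ring. Let $T=k[x,y]/(x,y)^2$, let $B$,
$\eta$, $\pi$ be as in \ref{para:tensor}, and set $R=B\otimes_kT$. This ring is not
Gorenstein. Define $\mu\colon R\to T$ by $\mu(c\otimes t)=\pi(c)t$. By \ref{para:tensor},
the $R$-module $\mu_*T$ is totally reflexive.

The dualizing module $D=R\otimes_T\omega$ has two generators, and its first Fitting ideal
is $(x,y)R$. By Lemma~\ref{lem:fixed}, an endomorphism $\vf$ of finite G-dimension must
therefore satisfy
\begin{equation}\label{eq:fitt}
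(\vf(x),\vf(y))R=(x,y)R.
\end{equation}

\begin{ex}\label{ex:not-ci}
The map $\vf(c\otimes t)=c\,\eta(t)\otimes1$ is idempotent, and its stable ring is the
Gorenstein ring $B$. Since $\mu\vf=\mu$, the module $M=\mu_*T$ satisfies $\vf^n_*M=M$.
Hence $\gdim_{\vf^n}(M)$ is finite for every $n$. So ``complete intersection'' cannot be
weakened to ``Gorenstein'' in Theorem~\ref{thm:ci}.
\end{ex}

\begin{ex}\label{ex:converse}
The map $\vf(c\otimes t)=\eta(\pi(c)t)\otimes1$ is idempotent. Its stable ring is $T$, and
$\kappa=\mu$. Thus $\gdim(\kappa)$ is finite. However, \eqref{eq:fitt} fails, so no power
of $\vf$ has finite G-dimension. The converse of Theorem~\ref{thm:stable} is therefore
false.
\end{ex}

\begin{ex}
The map $\vf(c\otimes t)=\eta(t)\otimes\pi(c)$ violates \eqref{eq:fitt}, so $\gdim(\vf)$ is
infinite. On the other hand, $\vf^2$ fixes $T$, so $(\vf^2)^*D\simeq D$ and $\gdim(\vf^2)$
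is finite. Thus ``for some $n$'' cannot be replaced by ``for all $n$'' in
Theorem~\ref{thm:descent}, in contrast with the contracting case.
\end{ex}

\end{document}
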